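\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CWFR}{\mathcal{CWFR}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\centerline{\Large\bf Tight bounds on the hyperbolicity of cop-win graphs}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract.}
We determine, up to an absolute constant factor, the largest Gromov
hyperbolicity of a graph in which a cop of speed $s'$ captures a robber of
speed $s>s'$: for all such speeds, it is within a factor $5$ of
$ss'/(s-s')$. It is exactly $s'$ when $s\ge 3s'-1$. The upper bound removes
the strong dismantling hypothesis from the main theorem of Chalopin, Chepoi,
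Papasoglu, and Pecatte, and divides their bound by more than $16$. The lower
bound answers their open question: for $s'=s-1$ the hyperbolicity can be
quadratic in $s$, even in planar graphs of maximum degree $4$.\par}

\section{Introduction}

In the game of Nowakowski and Winkler \cite{NW} and Quilliot \cite{Qu}, a cop
and then a robber choose vertices of a finite graph. They move in turns, the
cop first, and the cop wins if he ever occupies the robber's vertex.
Chalopin, Chepoi, Nisse, and Vax\`es \cite{CCNV} gave the players different
speeds: one move consists of at most $s'$ edges for the cop and at most $s$
edges for the robber, who may not run through the cop. The graphs in which
the cop wins form the class $\CWFR(s,s')$.

It is proved in \cite{CCNV} that $\CWFR(s,s')$ consists of the finite
$(s,s')$-dismantlable graphs, that it contains the finite $\delta$-hyperbolic
graphs when $s=2r$ and $s'=r+2\delta\le s$, and that its members are
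$(s-1)$-hyperbolic when $s\ge 2s'$. Chalopin, Chepoi, Papasoglu, and Pecatte
\cite{CCPP} then bounded the hyperbolicity for all $s'<s$. Their main theorem
\cite[Theorem 3]{CCPP} assumes a stronger property, called
$(s,s')^*$-dismantlability, and gives the bound
\begin{equation}\label{eq:old}
16(s+s')\left\lceil\frac{s+s'}{s-s'}\right\rceil+\frac12 .
\end{equation}
For the class $\CWFR(s,s')$ itself they deduce the bound $64s^2$, which does
not benefit from a large gap $s-s'$. They obtain the linear bound $184s$ for
weakly modular graphs, and ask whether there are finite
$(s,s-1)$-dismantlable graphs of quadratic hyperbolicity. Their theorem was
later applied to $\alpha_i$-metric graphs \cite{DD}, the approximation
algorithm derived from it was superseded by other methods \cite{CCDDMV}, and
hyperbolicity of infinite graphs was characterized by a related coarse game
\cite{LMR,EGG}. We know of no improvement of \eqref{eq:old} and of no answer
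to the question.

We show that the largest hyperbolicity of a graph of $\CWFR(s,s')$ lies
between
\[
\frac15\cdot\frac{ss'}{s-s'}\qquad\text{and}\qquad 5\cdot\frac{ss'}{s-s'}
\]
for all $s'<s$. The upper bound needs only ordinary dismantlability and is
valid for infinite graphs, while the examples are finite and
$(s,s')^*$-dismantlable. As $s'/s\to1$, the two constants improve to
$\frac{\ln2}{2}$ and $1+\sqrt3$; we do not determine the best constant in
this limit. For $s\ge3s'-1$ we find the exact value, which is $s'$. Finally,
we show that planar graphs of maximum degree $4$ already attain the order
$s^2/(s-s')$ when $s'$ is close to $s$.

\section{Preliminaries}

\subsection{Graphs}
Graphs $G=(V,E)$ are simple and connected, and may be infinite. We write $d$
for the distance in $G$, $B_r(v)$ for the ball of radius $r$ around $v$, and
$B_r(v,G-u)$ for the ball computed after deleting the vertex $u$. A
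\emph{geodesic} is a shortest path, and $I(v,w)$ is the set of vertices lying
on geodesics from $v$ to $w$. The length of a walk $P$ is $\ell(P)$. A
\emph{loop} is a closed walk, read cyclically; it is \emph{trivial} if its
length is $0$. The \emph{metric graph} $X_G$ is obtained by regarding each
edge as a segment of length $1$.

\subsection{$\delta$-Hyperbolicity}
Given vertices $x_1,x_2,x_3,x_4$, put $d_{ij}=d(x_i,x_j)$ and
\[
\delta(x_1,x_2,x_3,x_4)=\tfrac12\bigl(d_{13}+d_{24}
-\max\{d_{12}+d_{34},\,d_{14}+d_{23}\}\bigr).
\]
This quantity is invariant under rotations and reflections of the quadruple.
Its supremum over all quadruples is the \emph{hyperbolicity} of $G$
\cite{Gr}, and $G$ is \emph{$\delta$-hyperbolic} if its hyperbolicity is at
most $\delta$.

\subsection{Dismantlability}
Let $\preceq$ be a well-order of $V$ and let $X_v=\{w:w\preceq v\}$. We say
that a vertex $u\prec v$ \emph{eliminates} $v$ if
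\[
B_s(v,G-u)\cap X_v\subseteq B_{s'}(u).
\]
In particular, $d(u,v)\le s'$. The graph $G$ is
\emph{$(s,s')$-dismantlable} if, for some well-order, every vertex but the
least one is eliminated by another vertex. It is
\emph{$(s,s')^*$-dismantlable} if this holds with the stronger inclusion
$B_s(v)\cap X_v\subseteq B_{s'}(u)$. Both properties are preserved when $s$
decreases. The next result links them to the game.

\begin{theorem}[\cite{CCNV}]\label{thm:game}
For $s'\le s$, a finite graph is in $\CWFR(s,s')$ exactly when it is
$(s,s')$-dismantlable.
\end{theorem}

Let $H(s,s')$ be the supremum of the hyperbolicities of all
$(s,s')$-dismantlable graphs, and let $H^*(s,s')$ be the supremum over the
finite $(s,s')^*$-dismantlable graphs. By Theorem~\ref{thm:game}, the largest
hyperbolicity in $\CWFR(s,s')$ lies between $H^*(s,s')$ and $H(s,s')$.

Throughout, $1\le s'<s$ are integers and
\[
\sigma=s-s',\qquad \Lambda=\frac{ss'}{\sigma},\qquad
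m=\frac{(s+s')^2}{4\sigma}.
\]
Note that $s\le4m$, and that $2s'\le m$ because $4\sigma(m-2s')=(s-3s')^2$.

\section{Main result}

\begin{theorem}\label{thm:main}
For all integers $1\le s'<s$,
\[
\frac15\cdot\frac{ss'}{s-s'}\le H^*(s,s')\le H(s,s')\le5\cdot\frac{ss'}{s-s'}.
\]
More precisely, the following hold.
\begin{enumerate}
\item[(i)] $H(s,s')\le m+\sqrt{3m^2+8ms'}\le(1+\sqrt7)m<(s+s')^2/(s-s')$.
\item[(ii)] If $2\sigma<s'$, then $H^*(s,s')\ge s'\ln2/\artanh(2\sigma/s')$.
\item[(iii)] $H^*(s,s')\ge s'$, with equality if $s\ge2s'$. If $s\ge3s'-1$,
then also $H(s,s')=s'$.
\end{enumerate}
\end{theorem}

We prove (i), (ii), and (iii) in turn, and then deduce the first assertion.

\subsection{The upper bound}
As in \cite{CCPP}, we shorten a loop at its largest vertex and obtain a
linear isoperimetric inequality. However, we do not count the faces of a
filling or pass through slim triangles. We map $G$ to the plane and measure
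area by winding numbers, and we measure length with an exponentially decaying
weight, so that a geodesic quadrilateral has bounded perimeter however long
its sides are. Weights of this kind go back to Floyd \cite{Fl}; see also
\cite{BHK}. Normed planes were used by Wenger \cite{We} to relate
isoperimetric constants to hyperbolicity.

A \emph{weight} is a positive function $\omega$ on $X_G$ such that
$\ln\omega$ is $\frac1m$-Lipschitz. We denote by $W(P)$ the integral of
$\omega$ along a walk $P$.

\begin{lemma}\label{lem:short}
Let $c$ be a nontrivial loop of an $(s,s')$-dismantlable graph. There are a
vertex $u$, a subwalk $P$ of $c$, and a walk $Q$ with the same ends as $P$,
such that
\begin{enumerate}
\item[(a)] all vertices of $P$ and $Q$ lie in $B_{s'}(u)$;
\item[(b)] $\ell(Q)<\ell(P)$ and
$(\ell(P)+\ell(Q))^2\le8m(\ell(P)-\ell(Q))$;
\item[(c)] $W(Q)\le W(P)$ for every weight.
\end{enumerate}
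\end{lemma}

\begin{proof}
Let $v$ be the largest vertex of $c$ and let $u$ eliminate $v$. If
$u\notin c$ and $\ell(c)<2s$, then all vertices of $c$ lie in
$B_s(v,G-u)\cap X_v$. Since $2s\le8m$, we can take $P=c$ and $Q$ trivial.

Otherwise, follow $c$ in both directions from one occurrence of $v$, each
time stopping on reaching $u$ or after $s$ steps, whichever comes first. This
gives walks $P_1,P_2$ ending at vertices $y_1,y_2$. They occupy disjoint sets
of steps of $c$, because $u\in c$ or $\ell(c)\ge2s$. Each of their vertices
other than $u$ lies in $B_s(v,G-u)\cap X_v\subseteq B_{s'}(u)$. Let $Q_i$ be
a geodesic from $u$ to $y_i$, and put $P=P_1^{-1}P_2$ and $Q=Q_1^{-1}Q_2$.
Then (a) holds.

Let $p_i=\ell(P_i)$ and $q_i=\ell(Q_i)$. For each $i$, either $q_i=0$ and
$1\le p_i\le s$, or $p_i=s$ and $q_i\le s'$. In both cases $q_i<p_i$ and
\[
(p_i+q_i)^2\le4m(p_i-q_i),
\]
by $s\le4m$ in the first case and by $(s+s')^2=4m\sigma$ in the second.
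Adding these inequalities and using $(a+b)^2\le2a^2+2b^2$ gives (b).

For (c), we check that $W(Q_i)\le W(P_i)$. This is clear if $q_i=0$.
Otherwise $p_i=s$, and integrating from the common end $y_i$ gives
\[
W(Q_i)\le m\,\omega(y_i)(e^{s'/m}-1),\qquad
W(P_i)\ge m\,\omega(y_i)(1-e^{-s/m}).
\]
With $t=2\sigma/(s+s')$, we have $s'/m=t-t^2/2$ and $s/m=t+t^2/2$. Hence
$e^{s'/m}+e^{-s/m}=2e^{-t^2/2}\cosh t\le2$, as required.
\end{proof}

We give $\R^2$ the norm $\|z\|=\max\{|z_1|,|z_2|\}$ and the Lebesgue measure,
and write $\wind(\gamma,z)$ for the winding number of a closed curve $\gamma$
around $z$. The next lemma is the isoperimetric inequality of this plane. We
recall its proof by the projection argument of Loomis and Whitney \cite{LW}.

\begin{lemma}\label{lem:plane}
A closed polygonal curve $\gamma$ of length $L$ in $(\R^2,\|\cdot\|)$
satisfies $\int|\wind(\gamma,z)|\,dz\le L^2/8$.
\end{lemma}

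\begin{proof}
In the coordinates $p=(z_1+z_2)/2$ and $q=(z_1-z_2)/2$, we have
$\|z\|=|p|+|q|$ and $dz=2\,dp\,dq$. Let $N_1(p)$ and $N_2(q)$ count the
crossings of $\gamma$ with the lines on which the first and the second
coordinate, respectively, takes the given value. Then $\int N_1+\int N_2=L$.
For almost every $z$, each of the four coordinate rays from $z$ is crossed at
least $|\wind(\gamma,z)|$ times. As winding numbers are integers,
$|\wind(\gamma,z)|\le\wind(\gamma,z)^2\le N_1(p)N_2(q)/4$. The integral is
therefore at most $\frac12\int N_1\int N_2\le L^2/8$.
\end{proof}

\begin{proposition}\label{prop:iso}
Let $G$ be $(s,s')$-dismantlable, and let $F\colon V\to\R^2$ be a
$1$-Lipschitz map, extended affinely to the edges of $X_G$. Let $\rho\ge0$
and let $\Omega\subseteq\{z:\|z\|\le\rho\}$ be measurable. Define
\[
\omega(x)=\min\bigl\{1,\,e^{(\rho+2s'-\|F(x)\|)/m}\bigr\},\qquad
A(c)=\int_\Omega\wind(F(c),z)\,dz .
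\]
Then $|A(c)|\le m\,W(c)$ for every loop $c$ of $G$.
\end{proposition}

\begin{proof}
The function $\omega$ is a weight. We use induction on $\ell(c)$, the case of
a trivial loop being clear. Take $u,P,Q$ from Lemma~\ref{lem:short}. Let
$c_0=PQ^{-1}$, and let $c_1$ be the shorter loop obtained from $c$ by
replacing $P$ with $Q$. Since $A(c)=A(c_0)+A(c_1)$ and
$W(c)=W(c_1)+W(P)-W(Q)$, it suffices to prove that
\begin{equation}\label{eq:step}
|A(c_0)|\le m\,(W(P)-W(Q)).
\end{equation}
By (a), the curve $F(c_0)$ lies in the convex set
$S=\{z:\|z-F(u)\|\le s'\}$. If $\|F(u)\|>\rho+s'$, then $S$ misses $\Omega$.
Thus $A(c_0)=0$, and \eqref{eq:step} follows from (c). If
$\|F(u)\|\le\rho+s'$, then $\omega=1$ along $c_0$. In this case
Lemma~\ref{lem:plane} and (b) give
\[
|A(c_0)|\le\tfrac18(\ell(P)+\ell(Q))^2\le m(\ell(P)-\ell(Q))
=m(W(P)-W(Q)).\qedhere
\]
\end{proof}

The map $F$ in the next proof is suggested by the well-known realization of a
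four-point metric as a rectangle with four pendant segments \cite{Dr}.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $G$ be $(s,s')$-dismantlable and let $\delta=\delta(x_1,x_2,x_3,x_4)$. We
may assume that $\delta\ge2m$. Define $\alpha$ and $\beta$ by
$\alpha+\beta=d_{12}+\delta$ and $\alpha-\beta=d_{14}-d_{24}+\delta$. On $V$
put
\[
f_1=\alpha-d(x_1,\cdot),\qquad f_2=\beta-d(x_2,\cdot),\qquad
f_3=-f_1,\qquad f_4=-f_2,
\]
and extend these $1$-Lipschitz functions affinely to the edges. Let
$F=(f_1,f_2)$, so that $\|F\|=\max_if_i$. The numbers $r_i=f_i(x_i)$ are
$\alpha$, $\beta$, $d_{13}-\alpha$, $d_{24}-\beta$. With indices modulo $4$,
they satisfy
\[
r_i+r_{i+1}\ge d_{i,i+1}+\delta .
\]
Indeed, for $i=1,4$ equality holds by the choice of $\alpha,\beta$, and for
$i=2,3$ the inequality follows from the definition of $\delta$.

Let $c$ be a loop formed by geodesics $[x_i,x_{i+1}]$, $i=1,\dots,4$. At the
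point of $[x_i,x_{i+1}]$ at distance $t$ from $x_i$, we have $f_i\ge r_i-t$
and $f_{i+1}\ge r_{i+1}-(d_{i,i+1}-t)\ge\delta-r_i+t$. At this point,
therefore,
\begin{equation}\label{eq:side}
f_i+f_{i+1}\ge\delta\qquad\text{and}\qquad
\|F\|\ge\tfrac\delta2+\bigl|t-r_i+\tfrac\delta2\bigr|.
\end{equation}

Let $D=\{z:|z_1|+|z_2|<\delta\}$. By the first inequality in
\eqref{eq:side}, the four sides of $c$ are mapped, in cyclic order, into the
four closed half-planes that are disjoint from $D$ and contain a side of $D$.
A straight-line homotopy on each side thus deforms $F(c)$ to the boundary of
$D$ without entering $D$. Hence $\wind(F(c),z)=1$ for all $z\in D$.

We apply Proposition~\ref{prop:iso} with $\rho=\delta-m$ and
$\Omega=\{z\in D:\|z\|\le\rho\}$. This set is $D$ with four triangles of area
$m^2$ removed, so $A(c)=2\delta^2-4m^2$. By the second inequality in
\eqref{eq:side}, each side of $c$ contributes to $W(c)$ at most
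\[
\int_\R\min\bigl\{1,\,e^{(\delta/2-m+2s'-|t|)/m}\bigr\}\,dt=\delta+4s'.
\]
Thus $2\delta^2-4m^2\le4m(\delta+4s')$, that is,
$(\delta-m)^2\le3m^2+8ms'$. The remaining inequalities of (i) follow from
$2s'\le m$ and $1+\sqrt7<4$.
\end{proof}

\subsection{The lower bound}
The examples are variants of the combinatorial horoballs of Groves and
Manning \cite{GM}, built over a cycle and with a growth rate close to $1$.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\tau=s'\ln2/\artanh(2\sigma/s')$. Choose a rational number
$\lambda\ge2^{1/\tau}$ close to $2^{1/\tau}$, and then a large integer $n$,
so that
\begin{equation}\label{eq:n}
\log_\lambda(2-\lambda^{-n})>\lceil\tau\rceil-1 .
\end{equation}
The number $\xi=s'\ln\lambda$ satisfies $\tanh\xi\ge2\sigma/s'$. By concavity
of $\tanh$ on $[0,\infty)$, we get
$\ln\cosh\xi=\int_0^\xi\tanh t\,dt\ge\frac\xi2\tanh\xi\ge\sigma\ln\lambda$.
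Equivalently,
\begin{equation}\label{eq:lambda}
\lambda^{2s'}+1\ge2\lambda^s .
\end{equation}

\smallskip\noindent\emph{Construction.}
For integers $i,j,k\ge0$, put
\[
R_k(i,j)=2\lambda^{i+j+k}-\lambda^{2i}-\lambda^{2j}.
\]
Choose $M$ with $R_1(M,M)\ge4(\lambda^n-1)$, and a positive integer $K$ such
that $K\lambda^j$ is an integer for $0\le j\le\max\{n,2M\}$. Let $Z$ be a set
of points spaced $1/K$ apart around a circle of length $8(\lambda^n-1)$, with
the arc-length metric $d_Z$. The graph $\Gamma$ has vertex set
$Z\times\{0,1,2,\dots\}$, and we call the second coordinate the
\emph{depth}. Distinct vertices $(x,i)$ and $(y,j)$ are adjacent if
$|i-j|\le1$ and $d_Z(x,y)\le R_1(i,j)$. We claim that
\begin{equation}\label{eq:dist}
d_\Gamma((x,i),(y,j))\le k\iff|i-j|\le k\ \text{ and }\ d_Z(x,y)\le R_k(i,j).
\end{equation}

To see this, note that $R_1(i,i)=2\lambda^{2i+1}-2\lambda^{2i}$ and
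$R_1(i,i+1)=\lambda^{2i+2}-\lambda^{2i}$. So, on pairs with $|i-j|\le1$, the
function $R_1(i,j)$ increases with $i+j$. Suppose that $|i-j|\le k$, and
consider the sequences of depths $i=i_0,\dots,i_k=j$ with
$|i_t-i_{t-1}|\le1$. The sum $\sum_tR_1(i_{t-1},i_t)$ is largest for the
pointwise largest sequence $i_t=\min\{i+t,\,j+k-t\}$, and for this sequence
it telescopes to $R_k(i,j)$. This proves the implication from left to right.
Conversely, each term of this sum is a multiple of $1/K$ or is at least the
diameter of $Z$. If $d_Z(x,y)\le R_k(i,j)$, we can therefore follow this
sequence of depths while moving along a shortest arc from $x$ to $y$. This
proves \eqref{eq:dist}.

Let $G$ be the finite subgraph of $\Gamma$ induced by the vertices of depth
at most $M$. The vertices of depth $M$ form a clique, so
$\varphi(x,i)=(x,\min\{i,M\})$ is a $1$-Lipschitz retraction of $\Gamma$ onto
$G$. In particular, $G$ is isometric in $\Gamma$.

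\smallskip\noindent\emph{Dismantlability.}
Order the vertices of $G$ by nonincreasing depth. The least vertex eliminates
all other vertices of depth $M$. Let $v=(x,i)$ with $i<M$, and let
$w=(y,j)\in B_s(v)\cap X_v$. Then $0\le j-i\le s\le2s'$, so
$|i+s'-j|\le s'$. Moreover, by \eqref{eq:lambda},
\begin{align*}
R_{s'}(i+s',j)-R_s(i,j)
&=2\lambda^{i+j}(\lambda^{2s'}-\lambda^s)-\lambda^{2i}(\lambda^{2s'}-1)\\
&\ge\lambda^{2i}(\lambda^{2s'}-2\lambda^s+1)\ge0 .
\end{align*}
By \eqref{eq:dist}, $w$ is within distance $s'$ of $(x,i+s')$, hence also of
$u=\varphi(x,i+s')\prec v$. Thus $G$ is $(s,s')^*$-dismantlable.

\smallskip\noindent\emph{Hyperbolicity.}
Take four vertices of depth $0$ that divide the circle into equal arcs, of
length $2(\lambda^n-1)$. Since $R_k(0,0)=2(\lambda^k-1)$, consecutive ones
are at distance $n$, and opposite ones are at distance $k$, where $k$ is the
least integer with $\lambda^k\ge2\lambda^n-1$. The hyperbolicity of $G$ is
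thus at least $k-n$, and $k-n\ge\lceil\tau\rceil$ by \eqref{eq:n}.
\end{proof}

\subsection{Exact values}
We follow the scheme used in \cite{CCNV}: first control the order along
geodesics, and then replace the largest vertex of a quadruple by a vertex
eliminating it. In this subsection we write $k=s'$.

\begin{lemma}\label{lem:dich}
Suppose that $G$ is $(2k,k)^*$-dismantlable or $(3k-1,k)$-dismantlable, and
let $u$ eliminate $v$ in the corresponding sense. Then every $w\preceq v$
satisfies $d(u,w)\le k$ or $u\in I(v,w)$.
\end{lemma}

\begin{proof}
Let $s=2k$ or $s=3k-1$, according to the hypothesis, and let
$P=(z_0=v,\dots,z_n=w)$ be a geodesic. The conclusion is immediate if
$u\in P$ or $n\le s$, so assume that neither holds. It suffices to show that
$z_{2k}\preceq v$. Indeed, since $2k\le s$, both $v$ and $z_{2k}$ then lie in
$B_k(u)$, whence $u\in I(v,z_{2k})\subseteq I(v,w)$.

Under the first hypothesis, let $z_i$ be the largest vertex of $P$. If
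$z_i\ne v$, then $0<i<n$. The vertices of $P$ within distance $2k$ of $z_i$
then form a geodesic of length more than $2k$ inside a ball of radius $k$,
which is impossible.

Under the second hypothesis, $n\ge3k$, so the set
$S=\{z_0,z_n\}\cup\{z_j:k\le j\le n-k\}$ contains $z_{2k}$. Suppose that the
largest vertex $z_i$ of $S$ is not $v$, so that $k\le i\le n-k$. Put $a=0$ if
$i\le s$, and $a=i-2k$ otherwise. Put $b=n$ if $n-i\le s$, and $b=i+2k$
otherwise. Then $z_a,z_b\in S$, both $i-a$ and $b-i$ lie in $[k,s]$, and
$b-a\ge3k$. Let $u'$ eliminate $z_i$. If $u'$ is not among $z_a,\dots,z_b$,
then $z_a,z_b\in B_k(u')$, contrary to $b-a>2k$. Otherwise, by symmetry, let
$u'=z_j$ with $a\le j<i$. The path $(z_i,\dots,z_b)$ avoids $u'$, so
$d(u',z_b)\le k$, contrary to $b-j>k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Consider the graph on $\{-k,\dots,k\}^2$ in which $z,z'$ are adjacent if
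$\|z-z'\|=1$. Every vertex is within distance $k$ of $(0,0)$, so any order
beginning with $(0,0)$ shows that this graph is $(s,k)^*$-dismantlable. The
vertices $(\pm k,0)$ and $(0,\pm k)$ show that its hyperbolicity is at least
$k$. Hence $H^*(s,k)\ge k$.

It remains to prove that a graph as in Lemma~\ref{lem:dich} is
$k$-hyperbolic. If not, among the quadruples with
$\delta(x_1,x_2,x_3,x_4)>k$, take one whose largest vertex is as small as
possible. We may assume that this vertex is $x_1$. We have
\[
2d_{13}\le d_{12}+d_{23}+d_{14}+d_{34}<2(d_{13}+d_{24})-4k,
\]
so $d_{24}>2k$, and likewise $d_{13}>2k$. The four vertices are distinct,
since two equal consecutive vertices would give
$\delta(x_1,x_2,x_3,x_4)\le0$.

Let $u$ eliminate $x_1$ and put $r=d(u,x_1)$. If
$u\in I(x_1,x_2)\cap I(x_1,x_4)$, then replacing $x_1$ with $u$ decreases
$d_{12}$ and $d_{14}$ by $r$, and $d_{13}$ by at most $r$. This contradicts
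the choice of the quadruple. The vertices $x_2,x_4$ cannot both lie in
$B_k(u)$, because $d_{24}>2k$. By Lemma~\ref{lem:dich} and symmetry, we are
left with the case where $d(u,x_2)\le k$ and $u\in I(x_1,x_4)$. Then
$d_{24}\le k+d_{14}-r$ and $d_{13}\le r+k+d_{23}$. Adding these gives
$\delta(x_1,x_2,x_3,x_4)\le k$, a contradiction.
\end{proof}

\subsection{End of the proof and consequences}
We now deduce the first assertion of Theorem~\ref{thm:main}. If $s\ge3s'$,
then $H(s,s')=s'\le\Lambda$ by (iii). If $s\le3s'$, then
$m/\Lambda=(s+s')^2/(4ss')\le\frac43$, and (i) gives
$H(s,s')\le\frac43(1+\sqrt7)\Lambda<5\Lambda$.

If $\sigma\ge s'/4$, then $\Lambda\le5s'\le5H^*(s,s')$ by (iii). If
$\sigma<s'/4$, we use (ii) and the inequality $\artanh t\le t\ln3$, which
holds on $[0,\frac12]$ by convexity. We get
\[
H^*(s,s')\ge\frac{\ln2}{2\ln3}\cdot\frac{s'^2}{\sigma}
\ge\frac{\ln2}{2\ln3}\cdot\frac45\,\Lambda>\frac\Lambda5 .
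\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\medskip
Parts (i) and (ii) give better constants when the two speeds are close.

\begin{corollary}\label{cor:asym}
As $s'/s\to1$, the largest hyperbolicity of a graph of $\CWFR(s,s')$ lies
between $(\frac{\ln2}2-o(1))\frac{s^2}{s-s'}$ and
$(1+\sqrt3+o(1))\frac{s^2}{s-s'}$. In particular, it is $\Theta(s^2)$ for
$s'=s-1$.
\end{corollary}

Theorem~\ref{thm:main} also identifies the speeds for which a linear bound
holds. The sufficiency below was proved in \cite{CCPP} for
$(s,s')^*$-dismantlable graphs.

\begin{corollary}
For a set of pairs $s'<s$, the graphs of $\CWFR(s,s')$ are
$O(s)$-hyperbolic if and only if $s-s'=\Omega(s)$ on this set.
\end{corollary}

\begin{remark}
The constants $\frac{\ln2}2$ and $1+\sqrt3$ in Corollary~\ref{cor:asym} differ
by a factor of about $8$. We do not claim that either is optimal, and the
asymptotically best constant remains open.
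\end{remark}

\section{Planar graphs}

The graphs constructed for Theorem~\ref{thm:main}(ii) have large degrees. We
now obtain the same order of magnitude, with a smaller constant, from
subdivided grids. A uniformly subdivided grid appears in
\cite[Remark 1]{CCPP}, where it shows that the passage from an isoperimetric
inequality to hyperbolicity is tight. To make a grid dismantlable, we let the
subdivision grow with the distance from a corner.

\begin{theorem}\label{thm:planar}
If $s'\ge10(s-s')$, then there is a finite $(s,s')^*$-dismantlable planar
graph of maximum degree at most $4$ whose hyperbolicity exceeds
$\frac{s'^2}{400(s-s')}$.
\end{theorem}

\begin{proof}
Let $n=\lfloor s'/(10\sigma)\rfloor\ge1$ and consider the square grid on
$\{0,\dots,n\}^2$. For grid points $p,q$, write $|p|=p_1+p_2$, and let
$p\wedge q$ be their coordinatewise minimum. Replace each grid edge $p^-p^+$,
where $|p^+|=|p^-|+1=j$, with a path of length $j\sigma$. We call this path a
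\emph{thread of level $j$}, with lower end $p^-$ and upper end $p^+$. The
resulting graph $G$ is planar and has maximum degree at most $4$. Every
thread has length at most $L=2n\sigma\le s'/5$.

Put $f(j)=\sigma j(j+1)/2$. For grid points $p,q$ we have
\begin{equation}\label{eq:grid}
d(p,q)=f(|p|)+f(|q|)-2f(|p\wedge q|).
\end{equation}
Indeed, a path that descends from $p$ to $p\wedge q$ and then ascends to $q$
has this length. Conversely, the right side vanishes at $p=q$. When $p$ moves
up a thread of level $j$, the term $f(|p|)$ increases by $j\sigma$, and
$f(|p\wedge q|)$ increases by an amount between $0$ and $j\sigma$. So the
right side changes by at most the length of the thread, and \eqref{eq:grid}
follows.

With $o=(0,0)$, formula \eqref{eq:grid} gives
\[
\delta\bigl(o,(n,0),(n,n),(0,n)\bigr)=f(n)\ge\frac{\sigma(n+1)^2}4
>\frac{s'^2}{400\sigma}.
\]
It also shows that the distance from $o$ grows by one at each step up a
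thread; in particular, threads are geodesics. We order the vertices by
nondecreasing distance from $o$ and prove that this is an
$(s,s')^*$-dismantling order.

Let $\pi(p)=(\max\{p_1-1,0\},\max\{p_2-1,0\})$. We claim that grid points
$p,q$ with $|q|\le|p|+1$ satisfy
\begin{equation}\label{eq:pi}
d(\pi(p),q)\le\max\{d(p,q)-\sigma,\,3L\}.
\end{equation}
If $q\ge p$ coordinatewise, then $q$ is $p$ or a grid neighbor of $p$, so
$d(\pi(p),q)\le3L$. Otherwise, by symmetry, let $q_2<p_2$ and put
$p'=(p_1,p_2-1)$. Since $p'\wedge q=p\wedge q$, we have
$d(p',q)=d(p,q)-|p|\sigma$. Moreover, $\pi(p)$ equals $p'$ or is joined to it
by a thread of length $(|p|-1)\sigma$. This proves \eqref{eq:pi}.

Let $v\ne o$. Choose a thread $T$ containing $v$, with ends $p^-\ne v$ and
$p^+$. The points $\pi(p^-)$ and $\pi(p^+)$ coincide or are the ends of a
thread shorter than $T$. Hence there is a vertex $u$ with
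\[
d(u,\pi(p))\le d(v,p)\qquad\text{for both }p\in\{p^-,p^+\}.
\]
If $p^-=o$, we take $u=o$. Otherwise
$d(o,u)\le d(o,\pi(p^-))+d(p^-,v)<d(o,v)$. In both cases $u\prec v$.

Let $w\in B_s(v)\cap X_v$. Since $d(o,w)\le d(o,p^+)$, the vertex $w$ lies on
a thread $T'$ of level at most $|p^+|$. If $T'=T$, then
$d(u,w)\le d(u,\pi(p^-))+2L+d(p^-,w)\le4L\le s'$. Otherwise there are ends
$p$ of $T$ and $q$ of $T'$ with $d(v,w)=d(v,p)+d(p,q)+d(q,w)$. As
$|q|\le|p^+|\le|p|+1$, inequality \eqref{eq:pi} yields
\[
d(u,w)\le d(v,p)+d(\pi(p),q)+d(q,w)\le\max\{s-\sigma,\,5L\}=s'.
\]
Thus $B_s(v)\cap X_v\subseteq B_{s'}(u)$, as required.
\end{proof}

In particular, the linear bound of \cite{CCPP} for weakly modular graphs has
no analogue for planar graphs or for graphs of bounded degree.

\end{document}
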